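# Nonhyperbolic ergodic measures are generic in Newhouse domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer a question of Díaz and Gorodetski. For $2\le r\le\infty$, a generic diffeomorphism in any $C^r$ Newhouse domain has an ergodic measure with a zero Lyapunov exponent. This holds in every dimension, and the measure has a whole homoclinic class as its support. Such measures are in fact residual among the limits of the periodic measures of the class. We also treat persistent heterodimensional cycles of any coindex, and one-parameter families such as the standard family.

## 1. Introduction

Throughout, $M$ is a closed Riemannian manifold of dimension $d\ge2$ and $r\in\{2,3,\dots,\infty\}$. An ergodic measure is *nonhyperbolic* if one of its Lyapunov exponents is zero. A *Newhouse domain* is an open subset of $\mathrm{Diff}^r(M)$ in which diffeomorphisms with a homoclinic tangency are dense.

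Díaz and Gorodetski conjectured that, on an open and dense set, every diffeomorphism is uniformly hyperbolic or has a nonhyperbolic ergodic measure [DG, Conjecture 1]. They also proposed the generic version of this dichotomy. For surfaces they asked:

> **[DG, Question 3].** Let $\mathcal U\subset\mathrm{Diff}^r(M)$, $\dim M=2$, $r\ge2$, be a Newhouse domain. Does a generic diffeomorphism in $\mathcal U$ have a nonhyperbolic ergodic measure?

One tangency is not enough: there are horseshoes with a tangency whose exponents all stay away from zero [CLR]. Nonhyperbolic periodic orbits occur densely in $\mathcal U$, but only on a meagre set, by the Kupka–Smale theorem.

### Previous results

Open sets of partially hyperbolic systems with nonhyperbolic measures were constructed in [GIKN, KN]. Bochi, Bonatti and Díaz [BBD] obtained such measures $C^1$-open and densely in the presence of robust heterodimensional cycles.

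For $C^1$-generic diffeomorphisms, after [DG, BDG], Cheng, Crovisier, Gan, Wang and Yang [CCGWY] proved that every nonhyperbolic homoclinic class carries such a measure. Wang and Zhang [WZ] obtained several zero exponents, and Díaz, Gelfert, Wang and Yang [DGWY] realized prescribed spectra. These proofs use perturbations that are small only in the $C^1$ topology.

For $r\ge2$, Li and Turaev [LT] observed that the construction of [DG] gives nonhyperbolic measures, locally generically, in unfoldings of heterodimensional cycles of coindex one. Certain tangencies with nonreal multipliers produce such cycles [LLST]. This mechanism needs saddles of different indices, so it does not exist on surfaces. I know of no earlier answer to the question.

### New results

The *index* of a saddle (a hyperbolic periodic orbit that is neither a sink nor a source) is its unstable dimension. Saddles $P,R$ of different indices form a *heterodimensional cycle* if $W^u(P)\cap W^s(R)$ and $W^u(R)\cap W^s(P)$ are nonempty. The difference of the indices is the *coindex*. Cycles and tangencies of basic sets (transitive, locally maximal hyperbolic sets) are defined likewise. They are *robust* if they exist for all $C^r$-nearby maps.

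**Theorem A.** *Let $\mathcal B\subset\mathrm{Diff}^r(M)$ be the set of diffeomorphisms having a homoclinic tangency, a heterodimensional cycle of coindex one, or a robust heterodimensional cycle of any coindex. There is a residual set $\mathcal R\subset\mathrm{Diff}^r(M)$ such that every $f\in\mathcal R\cap\overline{\mathcal B}$ has a nonhyperbolic ergodic measure whose support is a nontrivial homoclinic class.*

*In particular, the question above has a positive answer, in every dimension.*

Palis conjectured that hyperbolic diffeomorphisms and diffeomorphisms with a tangency or a cycle are together dense. By Theorem A, his conjecture, with cycles of coindex one, implies the generic Díaz–Gorodetski conjecture for every $r\ge2$.

Theorem A follows from a more precise statement. For a saddle $P$, let $\mathcal P(P)$ be the set of saddles homoclinically related to $P$, including $P$. The closure of their union is the homoclinic class $H(P)$. Write $\mu_X$ for the invariant probability on a periodic orbit $X$, and $\mathcal M(P)$ for the weak-$*$ closure of $\{\mu_X:X\in\mathcal P(P)\}$.

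Let $P_f$ be a saddle depending continuously on $f$ in an open set $\mathcal U$. It has *persistent tangencies* if it has a homoclinic tangency for a dense set of $f\in\mathcal U$. It has *persistent cycles* if there is a second continuous family of saddles $R_f$ such that $P_f,R_f$ form a heterodimensional cycle for a dense set of $f\in\mathcal U$.

**Theorem B.** *Suppose $P_f$ has persistent tangencies on $\mathcal U\subset\mathrm{Diff}^r(M)$. Then for generic $f\in\mathcal U$:*

1. *$H(P_f)$ is the support of a nonhyperbolic ergodic measure.*
2. *The nonhyperbolic ergodic measures with support $H(P_f)$ contain a residual subset of $\mathcal M(P_f)$.*
3. *If $d=2$ and $\mathcal P(P_f)$ contains an area-contracting and an area-expanding saddle, then $H(P_f)$ is the support of an ergodic measure with both exponents zero.*

*Conclusion 1 also holds generically if $P_f$ has persistent cycles instead of persistent tangencies.*

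The method also works when only one parameter can be varied.

**Theorem C.** *Let $(f_t)_{t\in I}$ be a $C^2$ family of diffeomorphisms of a closed surface, with saddles $P_t$ depending continuously on $t$ in an interval $I$. Suppose that, for a dense set of $t$, the saddle $P_t$ has a quadratic homoclinic tangency that unfolds generically. Then conclusions 1–3 hold for generic $t\in I$.*

Consider the standard family $(x,y)\mapsto(2x-y+t\sin2\pi x,\,x)$ on $\mathbb T^2$. Duarte [Du] proved that the saddles of his basic sets satisfy this hypothesis on a half-line $[t_0,\infty)$. The maps preserve area. Hence, for generic large $t$, a nontrivial homoclinic class of the standard map is the support of an ergodic measure with both exponents zero.

We do not prove the open-and-dense conjecture. Nor do we answer the $C^1$ variant of the question, mentioned in [DG], about diffeomorphisms with infinitely many sinks.

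### Method and notation

We start from the idea of Wang and Zhang [WZ]. They build a sequence of periodic orbits as in [GIKN], each following its predecessor most of the time and having definitely weaker exponents. They then read the exponents of the limit from norms of exterior powers at a sparse sequence of times, so no dominated splitting is needed. Section 2 turns this into a criterion.

The new step is a $C^r$ replacement for their $C^1$ perturbations. We stop just short of a tangency, at a transverse homoclinic point with small angle $\Delta$, and close its orbit after a time proportional to $\log(1/\Delta)$. This time is long enough to give a saddle in the same class. It is short enough that one passage through the small angle removes a definite amount of expansion per iterate. Losing expansion by bringing stable and unstable directions together goes back to Mañé and Bochi [Bo].

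For an ergodic measure or a periodic orbit, write $\chi_1\ge\dots\ge\chi_d$ for the exponents, and put
$$L_j=\chi_1+\dots+\chi_j,\qquad L_0=0,\qquad \gamma=\min_j|\chi_j|.$$
Let $\lambda(f)=\log\max(\|Df\|_\infty,\|Df^{-1}\|_\infty)$, so that $|\chi_j|\le\lambda(f)$. The open $\delta$-neighbourhood of $X$ is $B_\delta(X)$. The index of $P$ is $u$.

We use standard hyperbolic theory [KH, PT] freely. In particular, finitely many homoclinically related saddles lie in a common basic set.

## 2. A descent criterion

In this section $f$ and $P$ are fixed, and $\mathcal P=\mathcal P(P)$.

**Proposition 1.** *Let $\Phi:\mathcal P\to[0,\infty)$, $\sigma:\mathcal P\to(0,\infty)$ and $a,b>0$, with $b\sigma\le1/4$. Suppose that for all $X,Z\in\mathcal P$ and $\delta>0$ there is $Y\in\mathcal P$ with*
$$\mu_Y(B_\delta(X))>1-b\sigma(X),\qquad Y\cap B_\delta(Z)\ne\emptyset,\qquad \Phi(Y)<\Phi(X)-a\sigma(X).\tag{D}$$
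*Then there are an ergodic $\mu\in\mathcal M(P)$ with support $H(P)$, and $X_k\in\mathcal P$, such that $\sigma(X_k)\to0$ and $\chi_j(X_k)\to\chi_j(\mu)$ for all $j$.*

*Given $X_1\in\mathcal P$ and a neighbourhood $U$ of $X_1$, one can arrange $\mu(U)\ge1-2b\Phi(X_1)/a$.*

*Proof.* First fix $X,Z$ and let $\delta\to0$ in (D). Every accumulation point $\nu$ of the measures $\mu_Y$ is invariant and has $\nu(X)\ge1-b\sigma(X)$. Thus $\nu\ge(1-b\sigma(X))\mu_X$. Given finitely many open sets $W$, we can therefore choose $\delta$ so small that
$$\mu_Y(W)\ge(1-2b\sigma(X))\,\mu_X(W)\quad\text{for each of them.}\tag{1}$$

Let $(\varphi_i)$ be dense in $C(M)$. Let $(Z_k)$ list each element of the countable set $\mathcal P$ infinitely often, with $Z_1=X_1$, and put $V_k=B_{1/k}(Z_k)$.

Suppose $X_k$ has been chosen and meets $V_k$. Choose an integer $T_k\ge k$ and an open set $G_k\supset X_k$ such that, on $\overline{G_k}$,
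$$\Big|\frac1{T_k}\sum_{n<T_k}\varphi_i\circ f^n-\int\varphi_i\,d\mu_{X_k}\Big|\le\frac1k,\qquad
\Big|\frac1{T_k}\log\|\wedge^jDf^{T_k}\|-L_j(X_k)\Big|\le\frac1k\tag{2}$$
for $i\le k$ and $j\le d$. We take $\overline{G_1}\subset U$. Now apply (D) to $X_k$ and $Z_{k+1}$. We obtain $X_{k+1}$, meeting $V_{k+1}$, such that (1) holds for all the sets $G_i,V_i$ with $i\le k$.

Since $\Phi\ge0$, we have $\sum_k\sigma(X_k)\le\Phi(X_1)/a$. Hence the numbers
$$\theta_k=\prod_{i\ge k}(1-2b\sigma(X_i))$$
are positive and tend to $1$, and $\theta_1\ge1-2b\Phi(X_1)/a$. Let $\mu$ be an accumulation point of $(\mu_{X_k})$. Iterating (1) gives
$$\mu(\overline{G_k})\ge\theta_k,\qquad \mu(\overline{V_k})\ge\theta_k\,\mu_{X_k}(V_k)>0.$$
The second inequality shows that $\operatorname{supp}\mu$ meets, and hence contains, every $Z\in\mathcal P$. So $\operatorname{supp}\mu=H(P)$.

By the theorems of Birkhoff and Kingman, each sequence of time-$T_k$ averages in (2) converges $\mu$-almost everywhere. By (2), its $k$-th term is within $1/k$ of a constant on a set of measure at least $\theta_k\to1$. Its limit is therefore almost everywhere constant, and those constants converge to it. For the $\varphi_i$, this says that $\mu$ is ergodic. For the exterior powers, it says that $L_j(X_k)\to L_j(\mu)$. ∎

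**Corollary 2.** *Suppose that for all $X,Z\in\mathcal P$ and $\delta>0$ there is $Y\in\mathcal P$ with*
$$\mu_Y(B_\delta(X))>1-\delta,\qquad Y\cap B_\delta(Z)\neq\emptyset,\qquad L_u(Y)<L_u(X)-\frac{\gamma(X)}{1000}.\tag{T}$$
*Then conclusions 1–3 of Theorem B hold for $f$ and $P$.*

*Proof.* (1) Condition (D) holds with $\Phi=L_u$, $\sigma=\gamma$, $a=1/1000$ and every small $b>0$. Proposition 1 gives a measure with $\gamma(\mu)=0$.

(2) Letting $b\to0$ and shrinking $U$, we see that these measures accumulate on every $\mu_X$ with $X\in\mathcal P$. So they are dense in $\mathcal M(P)$. Ergodicity and full support are $G_\delta$ conditions, hence residual.

As in [ABC], we now use semicontinuity. The functions
$$L_j(\mu)=\inf_n\frac1n\int\log\|\wedge^jDf^n\|\,d\mu$$
are upper semicontinuous on the compact space $\mathcal M(P)$, so their common continuity points are residual. The function $\min_j|L_j-L_{j-1}|$ vanishes on a dense set, and therefore at every such point.

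(3) Put $J=\chi_1+\chi_2$ and $\sigma=\chi_1-\chi_2=2L_1-J$. The function $J(X)=\int\log|\det Df|\,d\mu_X$ is continuous in $\mu_X$. Fix $\lambda>\lambda(f)$. On $\mathcal P$ we have $|J|<\lambda$, $|J|<\sigma<2\lambda$ and $\gamma=(\sigma-|J|)/2$.

Choose $Q_\pm\in\mathcal P$ and $\beta>0$ with $\pm J(Q_\pm)\ge\beta$. We verify (D) for
$$\Phi=\sigma+\frac{4\lambda}\beta|J|,\qquad a=\frac1{4000},\qquad b=\frac1{8\lambda}.$$

If $|J(X)|\le\sigma(X)/2$, then $\gamma(X)\ge\sigma(X)/4$. As $\delta\to0$ in (T), we have $J(Y)\to J(X)$. So $\Phi(Y)\le\Phi(X)-\sigma(X)/2000+o(1)$, which gives (D).

If $J(X)>\sigma(X)/2$, put $\kappa=J(X)/(8\lambda)<b\sigma(X)$. Take a basic set containing $X,Z,Q_-$. On it, periodic measures are dense among invariant measures [Si], and both exponents are integrals of continuous functions. Choose $Y$ in this set, meeting $B_\delta(Z)$, with $\mu_Y$ arbitrarily close to $(1-\kappa)\mu_X+\kappa\mu_{Q_-}$. Then $0<J(Y)<J(X)-\kappa\beta$ and $\sigma(Y)<\sigma(X)+2\lambda\kappa$. Hence
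$$\Phi(Y)<\Phi(X)-2\lambda\kappa<\Phi(X)-\sigma(X)/8.$$
The case $J(X)<-\sigma(X)/2$ is symmetric.

Proposition 1 now gives $\mu$ with $\chi_1(\mu)=\chi_2(\mu)$ and $\chi_1(\mu)\ge0\ge\chi_2(\mu)$. ∎

## 3. Closing a homoclinic orbit in logarithmic time

For a transverse homoclinic point $z$, let $E^s(z),E^u(z)$ be the tangent spaces to the invariant manifolds. Let $\Delta(z)\in(0,1]$ be the volume spanned by an orthonormal basis of $E^s(z)$ together with one of $E^u(z)$. It is the product of the sines of the principal angles. So the projections $\pi^s,\pi^u$ of this splitting have norm at most $1/\Delta(z)$.

Consider the following data:

- a sequence $g_k\to g$ in $\mathrm{Diff}^2(M)$, and a number $\lambda>\lambda(g)$;
- a saddle $X$ of $g$ and a point $q\in X$, with continuations $X_k$ and $q_k$;
- transverse homoclinic points $z^k$ of $X_k$, and integers $N_k\ge0$ with $g_k^{N_k}(z^k)\in W^s_{\rm loc}(X_k)$ and $g_k^{-N_k}(z^k)\in W^u_{\rm loc}(X_k)$.

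The local manifolds have a fixed small size. Put
$$h_k=\lambda N_k+\log(1/\Delta(z^k)).$$

**Lemma 3.** *Suppose $h_k\to\infty$. Let $n_k,n_k'\ge400h_k/\gamma(X)$ be integers with $g_k^{-n_k}(z^k)\in W^u_{\rm loc}(q_k)$ and $g_k^{n'_k}(z^k)\in W^s_{\rm loc}(q_k)$. Then, for large $k$, the map $g_k^{n_k+n_k'}$ has a fixed point $y^k$ whose orbit $Y_k$ is a saddle homoclinically related to $X_k$, and*
$$\max_{-n_k\le j<n_k'}\operatorname{dist}\big(E^u(g_k^jy^k),\,E^u(g_k^jz^k)\big)\longrightarrow0.$$
*The distance is taken in the Grassmann bundle, so it also controls the base points.*

It is essential that the constant $400$ does not depend on $X$.

*Proof.* We drop $k$ from $N,h,n,n'$. Write $z_j=g_k^j(z^k)$ and $E_j^{s,u}=E^{s,u}(z_j)$, with projections $\pi_j^{s,u}$. Put
$$\alpha=\gamma(X)/2<\lambda,\qquad K=e^{10h},\qquad \ell=n+n'.$$
Constants $C$ may depend on $g$ and $X$, but not on $k$. We always take $k$ large.

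**Step 1: hyperbolicity constants.** For $j\ge N$, let $p_j\in X_k$ be the point with $z_j\in W^s_{\rm loc}(p_j)$. Choose a complement $F_N$ of $E^s_N$ inside the unstable cone, and put $F_j=Dg_k^{j-N}F_N$. The angle between $F_j$ and $E^s_j$ is bounded below. For $j\ge N$ and $i\ge0$,
$$\|Dg_k^i|_{E^s_j}\|+\|Dg_k^{-i}|_{F_{j+i}}\|\le Ce^{-\alpha i},$$
$$\operatorname{dist}(E_j^s,E^s(p_j))+\operatorname{dist}(F_j,E^u(p_j))\le Ce^{-\alpha(j-N)}.\tag{3}$$
To see (3), note that $d(z_j,p_j)\le Ce^{-\alpha(j-N)}$ and that $Dg_k$ is uniformly Lipschitz. In norms adapted to $X_k$, the slopes $s_j$ of $F_j$ over $E^u(p_j)$ and $s_j'$ of $E^s_j$ over $E^s(p_j)$ are bounded and satisfy
$$s_{j+1}\le e^{-2\alpha}s_j+Cd(z_j,p_j),\qquad s_j'\le e^{-2\alpha}s'_{j+1}+Cd(z_j,p_j).$$
Iterating these gives (3).

For $|j|\le N$ we have $\|\pi_j^{s,u}\|\le e^{2\lambda N}/\Delta(z_0)\le e^{2h}$. For $j\ge N$, write $E^u_j$ as the graph of a linear map $S_j:F_j\to E_j^s$. Since $S_N=-\pi^s_N|_{F_N}$, invariance gives
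$$\|S_j\|\le Ce^{2h}e^{-2\alpha(j-N)}.\tag{4}$$
Consequently $\|\pi_j^{s,u}\|\le Ce^{2h}$ and $\|Dg_k^{-i}|_{E^u_{j+i}}\|\le Ce^{2h}e^{-\alpha i}$ for $j\ge N$. The symmetric estimates hold for $j\le-N$.

A piece of $i\le2N$ iterates between the times $-N$ and $N$ has derivative of norm at most $e^{\lambda i}\le e^{4h}e^{-\alpha i}$, and so does its inverse. Split any orbit segment into at most three pieces and use $Ce^{6h}\le K$. We obtain, for all $j\in\mathbb Z$ and $i\ge0$,
$$\|\pi_j^{s,u}\|\le K,\qquad \|Dg_k^i|_{E_j^s}\|\le Ke^{-\alpha i},\qquad \|Dg_k^{-i}|_{E_j^u}\|\le Ke^{-\alpha i}.\tag{5}$$

Finally, $\alpha n,\alpha n'\ge200h$. By (3), (4) and their symmetric versions, the points $z_{-n},z_{n'}$ and their splittings are within $Ce^{3h-200h}\le K^{-19}$ of $q_k$ and its splitting.

**Step 2: periodic charts.** For $-n\le j<n'$, let
$$G_j=\exp_{z_{j+1}}^{-1}\circ\, g_k\circ\exp_{z_j},$$
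except that in the last map we replace $z_{n'}$ by $z_{-n}$. Extend the spaces and maps $\ell$-periodically.

Put $A_j=Dg_k(z_j)$, except that the last one is $\Theta\circ Dg_k(z_{n'-1})$. Here $\Theta$ is a linear map sending $E^{s,u}_{n'}$ onto $E^{s,u}_{-n}$, chosen $CK^{-19}$-close to $D\exp_{z_{-n}}^{-1}(z_{n'})$. It exists by the end of Step 1, because the angle of the splitting at $q_k$ is bounded below. In particular $\|\Theta^{\pm1}\|\le2$. The remainders $\phi_j=G_j-A_j$ satisfy
$$|\phi_j(0)|\le CK^{-19},\qquad \|D\phi_j(v)\|\le C(K^{-19}+|v|).$$

Let $A_j^{(i)}$ be the product of $i$ consecutive maps starting at time $j$, and $A_j^{(-i)}$ the corresponding backward product of inverses. Each contains at most $1+i/\ell$ factors $\Theta^{\pm1}$. By (5) and $(2K)^{1/\ell}\le e^{\alpha/2}$,
$$\|A_j^{(i)}|_{E^s_j}\|,\ \|A_j^{(-i)}|_{E^u_j}\|\le K(2K)^{1+i/\ell}e^{-\alpha i}\le2K^2e^{-\alpha i/2}.$$
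Define periodic norms
$$\|v\|_j=\sup_{i\ge0}\,e^{\alpha i/2}\max\big(|A_j^{(i)}\pi_j^sv|,\ |A_j^{(-i)}\pi_j^uv|\big).$$
They satisfy $|v|/2\le\|v\|_j\le2K^3|v|$. In these norms, $A_j|_{E^s}$ and $(A_j|_{E^u})^{-1}$ have norm at most $\tau=e^{-\alpha/2}$. On the balls of radius $\rho=K^{-8}$,
$$\|\phi_j(0)\|\le\eta:=CK^{-16},\qquad\|D\phi_j\|\le\varepsilon:=CK^{-5}.$$

**Step 3: the saddle.** The number $\tau<1$ is fixed, while $\varepsilon\to0$ and $\eta/\rho\to0$. So the contraction principle and the Hadamard–Perron graph transform apply, with constants depending only on $\tau$. They give a unique orbit $v_{j+1}=G_j(v_j)$ in the $\rho$-balls. It is hyperbolic and satisfies $\|v_j\|_j\le C\eta$. Its local stable and unstable manifolds are graphs of slope at most $C\varepsilon$ over the $\rho$-balls of $E^s_j$ and $E^u_j$.

By uniqueness this orbit is $\ell$-periodic. Put $y^k=\exp_{z_0}v_0$.

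In the Riemannian norms, $|v_j|\le CK^{-16}$. The graphs have slope at most $CK^{-2}$, and their domains contain the balls of radius $K^{-11}/2$. This proves the assertion on unstable spaces.

Now magnify the chart at $z_{-n}$ by the factor $K^{11}$. Both $v_{-n}$ and $q_k$ tend to the origin. Near the origin, their stable manifolds converge in $C^1$ to a disc in $E^s(q)$, and their unstable manifolds to a disc in $E^u(q)$. Hence the stable manifold of each meets the unstable manifold of the other transversally. ∎

## 4. Tangencies

**Lemma 4 (loss of expansion).** *In the setting of Section 3, let $X$ have index $u$. Suppose $N_k$ is bounded and $\Delta(z^k)\to0$. Then there are saddles $Y_k\in\mathcal P(X_k)$ with*
$$\mu_{Y_k}\to\mu_X,\qquad L_u(Y_k)\to L_u(X)-\frac{\gamma(X)}{800},$$
*and $d(g_k^jz^k,Y_k)\to0$ for each fixed $j$.*

*Proof.* Apply Lemma 3 with $n,n'=400h/\gamma(X)+O(1)$. Then
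$$\ell=n+n'=\frac{800}{\gamma(X)}\log\frac1{\Delta(z_0)}+O(1).\tag{6}$$
The orbit of $z_0$ spends a bounded time outside any given neighbourhood of $X$. So only the assertion on $L_u$ needs proof.

Let $J_j,J^s_j,J^u_j$ be the logarithms of the absolute Jacobians of $Dg_k(z_j)$ on $T_{z_j}M$, $E_j^s$ and $E_j^u$. Comparing volumes gives
$$J_j^u=(J_j-J_j^s)+\log\Delta(z_j)-\log\Delta(z_{j+1}).$$
By (3), its symmetric version, and the boundedness of $N$,
$$\sum_{-n\le j<0}J^u_j=nL_u(X_k)+O(1),\qquad\sum_{0\le j<n'}(J_j-J_j^s)=n'L_u(X_k)+O(1).$$
Also $\Delta(z_{n'})$ is bounded below, since the splitting at $z_{n'}$ converges to the splitting at $q$. Therefore
$$\sum_{-n\le j<n'}J_j^u=\ell L_u(X_k)+\log\Delta(z_0)+O(1).$$
By Lemma 3 and uniform continuity on the Grassmann bundle, the left side equals $\ell L_u(Y_k)+o(\ell)$. Divide by $\ell$ and use (6). ∎

The next lemma is standard. It will move a tangency or a cycle from one saddle of a basic set to another.

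**Lemma 5.** *Let $\Lambda$ be a basic set of $f$ containing saddles $X,Z$. Let $x\in W^u(\Lambda)\setminus\Lambda$ and $\delta>0$, and let $V$ be a neighbourhood of $\Lambda\cup\{f^{-i}x:i\ge1\}$. Then there are points $a_k\in W^u(X)$ with $a_k\to x$ and $T_{a_k}W^u(X)\to T_xW^u(x)$, such that $\{f^{-i}a_k:i\ge1\}$ lies in $V$ and meets $B_\delta(Z)$. The symmetric statement holds for stable manifolds.*

*Proof.* Take a small $\varepsilon<\delta/2$ with $\overline{B_\varepsilon(\Lambda)}\subset V$. For some $j\ge1$ and $y\in\Lambda$, we have $f^{-j}x\in W^u_{\varepsilon/2}(y)$. By transitivity and shadowing, there are $y_k\in\Lambda\cap W^u(X)$ tending to $y$ whose backward orbits meet $B_{\delta/2}(Z)$.

The discs $W^u_\varepsilon(y_k)$ converge in $C^1$ to $W^u_\varepsilon(y)$. Choose points on them tending to $f^{-j}x$, and let $a_k$ be their images under $f^j$. For large $k$ these have the required properties. ∎

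**Local surgery.** Suppose $x\in W^u(\Lambda)\cap W^s(\Lambda')$ lies outside the basic sets $\Lambda,\Lambda'$, which may coincide. Let $X\subset\Lambda$ and $X'\subset\Lambda'$ be saddles. Lemma 5 gives points $a_k\in W^u(X)$ and $b_k\in W^s(X')$ tending to $x$. The strict past of $a_k$ and the strict future of $b_k$ avoid a fixed ball around $x$, disjoint from $\Lambda\cup\Lambda'$.

In a chart, take affine maps that tend to the identity and send $a_k$ to $b_k$. Cut them off with a fixed bump function supported in the ball. We obtain diffeomorphisms $\xi_k\to\mathrm{id}$ in $C^\infty$. For $f\circ\xi_k$, the orbit of $a_k$ goes from $X$ to $X'$.

If $x$ is a point of tangency, we can also make $D\xi_k$ send a nonzero vector of $T_{a_k}W^u(X)$ into $T_{b_k}W^s(X')$. The new connection is then a tangency. By the freedom in choosing $V$, the two connections of a heterodimensional cycle can be treated simultaneously.

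In particular, *a robust tangency of a basic set gives persistent tangencies for each of its saddles, and a robust cycle gives persistent cycles.*

**Proposition 6.** *Suppose the saddle $P$ of $f\in\mathrm{Diff}^r(M)$ has a homoclinic tangency. Let $X,Z\in\mathcal P(P)$ and $\delta>0$. Then there are $g$ arbitrarily $C^r$-close to $f$ and $Y\in\mathcal P(P_g)$ satisfying (T) for $X_g,Z_g,\delta$.*

*Proof.* Take a basic set $\Lambda$ containing $P,X,Z$. The point of tangency is outside $\Lambda$, since $\Lambda$ is hyperbolic. Local surgery gives a map $f\circ\xi$, arbitrarily close to $f$, with a homoclinic tangency of $X$ at a point $z$ whose orbit meets $B_\delta(Z)$.

Now vary slightly the linear part of the affine map that defines $\xi$, keeping $\xi(z)$ fixed. We get maps $g_k\to f\circ\xi$ in $C^r$ for which the same homoclinic orbit is transverse. Here $N_k$ is constant and $\Delta(z)\to0$. Lemma 4 gives (T) for large $k$, since $1/800>1/1000$. ∎

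## 5. Heterodimensional cycles

Here we weaken $X$ by mixing it with a saddle of another index, as in [DG, WZ]. Nonvanishing traces on exterior powers replace the partial hyperbolicity and the adapted transition maps used there.

**Proposition 7.** *Suppose the saddles $P,R$ of $f\in\mathrm{Diff}^r(M)$ form a heterodimensional cycle, and $R$ has index less than $u$. Let $\lambda>\lambda(f)$ and $0<\beta<-\chi_u(R)$. Let $X,Z\in\mathcal P(P)$ and $\delta>0$. Then there are $g$ arbitrarily $C^r$-close to $f$ and $Y\in\mathcal P(P_g)$ satisfying (D) for $X_g,Z_g,\delta$, with*
$$\Phi=\chi_u,\qquad\sigma=\gamma,\qquad a=\frac\beta{2000\lambda},\qquad b=\frac1{4\lambda}.$$

*Proof.* **Step 1: preparation.** We make several arbitrarily small perturbations and keep the name $f$.

By local surgery, there are points $x\in W^u(X)\cap W^s(R)$ and $w\in W^u(R)\cap W^s(X)$, and the past of $x$ meets $B_\delta(Z)$.

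Next, approximate $f$ by a $C^\infty$ map whose eigenvalues at $X$ and at $R$ are simple and nonresonant. Compact parts of the invariant manifolds move continuously. So we can restore both connections by small translations, cut off in fixed balls around $x$ and $w$.

Let $p$ be a common multiple of the two periods, and choose $q\in X$ and $q'\in R$. By Sternberg's theorem [St], a $C^\infty$ map is smoothly linearizable near a nonresonant hyperbolic fixed point. Thus, in suitable charts, $f^p$ equals linear maps $A$ and $A'$ on open neighbourhoods $O\ni q$ and $O'\ni q'$. We take these so small that $x,w$ lie outside the closure of $\bigcup_{0\le i\le p}f^i(O\cup O')$.

Choose a backward iterate $x^-$ and a forward iterate $x^+$ of $x$, and likewise $w^\pm$, with
$$x^-\in E^u(q),\qquad x^+\in E^s(q'),\qquad w^-\in E^u(q'),\qquad w^+\in E^s(q).$$
We require the corresponding half-orbits under $f^p$ to stay in $O$ or $O'$. Write $x^+=f^t(x^-)$ and $w^+=f^{t'}(w^-)$, and put $T=Df^t(x^-)$ and $T'=Df^{t'}(w^-)$.

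Write $A=U|A|$, where $|A|$ is obtained by replacing each eigenvalue by its modulus. Then $U$ commutes with $|A|$, and its powers lie in a compact group. Do the same for $A'$. From now on $m\to\infty$ along a sequence for which $U^m$ and $(U')^m$ tend to the identity. Then
$$e^{-mpL_j(X)}\wedge^jA^m\to\Pi_j,\qquad e^{-mpL_j(R)}\wedge^j(A')^m\to\Pi_j',\tag{7}$$
where $\Pi_j,\Pi_j'$ are the spectral projections for the largest eigenvalues of $\wedge^j|A|$ and $\wedge^j|A'|$. Put
$$\Gamma_j=(\wedge^jT')\,\Pi_j'\,(\wedge^jT).$$

The function $\operatorname{tr}(\Gamma_j\Pi_j)$ is a polynomial in $(T,T')$, and it is not identically zero. Indeed, let $T$ send an eigenbasis of $|A|$ to one of $|A'|$, both ordered by decreasing eigenvalue, and let $T'=T^{-1}$. Then $\Gamma_j\Pi_j$ is a nonzero projection.

Changing $Df$ slightly at $x$ and $w$, while keeping their orbits, varies $T$ and $T'$ freely. So we may assume
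$$\operatorname{tr}(\Gamma_j\Pi_j)\ne0\quad\text{for all }j.\tag{8}$$

**Step 2: a homoclinic orbit passing near $R$.** The points
$$(A')^ix^++(A')^{i-m}w^-,\qquad 0\le i\le m,$$
form an orbit segment of $f^p$. For large $m$ it stays in a fixed compact subset of $O'$. Its endpoints tend to $x^+$ and $w^-$.

Using small translations cut off in fixed balls around $x$ and $w$, we obtain $g_m\to f$ in $C^\infty$ with
$$g_m^t(x^-)=x^++(A')^{-m}w^-,\qquad g_m^{t'}\big((A')^mx^++w^-\big)=w^+.$$
Thus $z=w^+$ is a homoclinic point of $X$ for $g_m$. Its stable space is $E^s(q)$. Its unstable space is $T_m'(A')^mT_mE^u(q)$, where $T_m\to T$ and $T_m'\to T'$.

Let $\omega$ span $\wedge^uE^u(q)$. The map $\Pi_u$ is the $u$-th exterior power of the projection onto $E^u(q)$ along $E^s(q)$. So (8) says that $\Pi_u\Gamma_u\omega\ne0$. By (7), the unstable spaces at $z$ converge to the $u$-plane represented by $\Gamma_u\omega$, which is therefore transverse to $E^s(q)$.

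Hence $z$ is transverse for large $m$, with $\Delta(z)$ bounded below. In Lemma 3 we can take $N=mp+O(1)$, so that $h=\lambda mp+O(1)$.

**Step 3: closing.** Define an integer $k$ by $k+1=\lceil1000\lambda/\gamma(X)\rceil$, and let $\kappa=1/(k+1)$. Then
$$\frac{\gamma(X)}{1001\lambda}\le\kappa\le\frac{\gamma(X)}{1000\lambda}.\tag{9}$$
Put $\ell=t+t'+(k+1)mp$, $n'=p\lfloor\ell/2p\rfloor$ and $n=\ell-n'$. For large $m$ these satisfy the hypotheses of Lemma 3. We obtain saddles $Y_m\in\mathcal P(X)$ of $g_m$. They meet $B_\delta(Z)$, and
$$\mu_{Y_m}\to(1-\kappa)\mu_X+\kappa\mu_R.$$

The dynamics is linear in $O$ and $O'$. So at a point of $Y_m$ near $x^-$, the derivative of $g_m^\ell$ equals
$$\widetilde T_m'\,(A')^m\,\widetilde T_m\,A^{km},\qquad\text{with }\widetilde T_m\to T,\ \ \widetilde T_m'\to T'.$$
By (7), its $j$-th exterior power, divided by $e^{mp(kL_j(X)+L_j(R))}$, tends to $\Gamma_j\Pi_j$. By (8), this limit has positive spectral radius. Therefore $L_j(Y_m)\to(1-\kappa)L_j(X)+\kappa L_j(R)$ for all $j$. In particular,
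$$\chi_u(Y_m)\to(1-\kappa)\chi_u(X)+\kappa\chi_u(R)<\chi_u(X)-\kappa\beta.$$
Together with (9), this gives (D) for large $m$. ∎

## 6. Proofs of the theorems

**Proof of Theorem B.** Suppose $P_f$ has persistent tangencies. Saddles and homoclinic relations persist under perturbation. So, for given periods, the triples $(f,x,z)$ with $x,z$ on saddles of $\mathcal P(P_f)$ form a separable metrizable space that is locally a graph over $\mathcal U$. By the Lindelöf property, there are countably many open sets $\mathcal V_i\subset\mathcal U$, each with continuous families $X^i_f,Z^i_f\in\mathcal P(P_f)$, that account for every such pair of saddles of every $f\in\mathcal U$.

Let $\mathcal O_{i,n}$ be the set of $f\in\mathcal V_i$ for which some $Y\in\mathcal P(P_f)$ satisfies (T) for $X^i_f,Z^i_f$ and $\delta=1/n$. It is open, because the conditions are strict and $Y$ has a continuation. It is dense in $\mathcal V_i$ by Proposition 6. Hence
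$$\bigcap_{i,n}\big(\mathcal O_{i,n}\cup(\mathcal U\setminus\overline{\mathcal V_i})\big)$$
is residual in $\mathcal U$. Each of its elements satisfies the hypothesis of Corollary 2, which gives conclusions 1–3.

Now suppose $P_f$ has persistent cycles. Passing to inverses if necessary, assume that $R_f$ has the smaller index. Residuality is a local property, so we may shrink $\mathcal U$ until the same $\lambda,\beta$ in Proposition 7 work throughout $\mathcal U$. The same Baire argument shows that a generic $f$ satisfies (D) for all $X,Z,\delta$, with $\Phi=\chi_u>0$ and $\sigma=\gamma$. Proposition 1 gives conclusion 1. ∎

**Proof of Theorem A.** We use two known results, both valid for $2\le r\le\infty$.

- Every diffeomorphism with a homoclinic tangency is a $C^r$-limit of diffeomorphisms having a basic set with a robust tangency. This is Newhouse's theorem [Ne] on surfaces, extended to all dimensions in [GTS, PV, Ro].
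- Every diffeomorphism with a heterodimensional cycle of coindex one is a $C^r$-limit of diffeomorphisms with a robust cycle between basic sets [LT, Theorem A].

Let $\mathcal O$ be the union of all open sets on which some saddle has persistent tangencies or persistent cycles. These results and local surgery give $\mathcal B\subset\overline{\mathcal O}$.

By Theorem B, conclusion 1 holds for some saddle on a residual subset of $\mathcal O$. The class is nontrivial, since a single saddle carries no nonhyperbolic measure. Let $\mathcal R$ be the union of that subset with $\mathrm{Diff}^r(M)\setminus\overline{\mathcal O}$. ∎

**Proof of Theorem C.** By the Baire argument above, it suffices to prove Proposition 6 within the family. Let $t_0$ be an interior parameter at which $P_{t_0}$ has a generically unfolding quadratic tangency. Fix $X,Z\in\mathcal P(P_{t_0})$ and $\delta>0$. Take a basic set containing the three saddles, with continuation $\Lambda_t$.

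In coordinates near the tangency, arcs of $W^u(P_t)$ and $W^s(P_t)$ are graphs over $[-1,1]$. Let $\psi_t$ be their difference, with a suitable sign. On an arbitrarily small compact interval $I'$ around $t_0$:

- $\psi_t''>0$ and $\psi_t(\pm1)>0$;
- $\min\psi_t$ has opposite signs at the two ends of $I'$.

The local invariant manifolds of points of $\Lambda_t$ depend continuously, in the $C^2$ topology, on the point and on $t$ [PT, Appendix 1]. Apply the construction of Lemma 5, continuing its points $y_k$ with the parameter. We obtain arcs of $W^u(X_t)$ and $W^s(X_t)$, continuous in $t\in I'$, whose difference $\widetilde\psi_t$ has the same two properties. The backward orbits of points of the unstable arc meet $B_\delta(Z_t)$. A fixed number of iterates takes the arcs into the local manifolds of $X_t$.

The set $\{t\in I':\min\widetilde\psi_t<0\}$ is open in $I'$, nonempty, and not all of $I'$. So it contains a sequence $t_k$ tending to a parameter $t_*$ with $\min\widetilde\psi_{t_*}=0$. The zeros of $\widetilde\psi_{t_k}$ are simple and tend to the double zero of $\widetilde\psi_{t_*}$. They give transverse homoclinic points of $X_{t_k}$ with $N_k$ bounded and $\Delta\to0$. Lemma 4 gives (T) at $t_k$ for large $k$. ∎
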